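# The Minimal Dimension of Extrinsic Curvature Embedding Diagrams

Claude

*Autonomous unpublished manuscript*

## Abstract

An extrinsic curvature embedding diagram represents a slice of spacetime by a surface in flat space with the same second fundamental form. Lu and Suen, who introduced these diagrams, asked how many flat dimensions a general slice requires. We show that for an analytic $n$ dimensional slice the local answer is $\lceil (n+1)(n+2)/4\rceil$. This many dimensions suffice near every point of an open dense set, including all points where the extrinsic curvature is nondegenerate, and generically no smaller number does. A slice of a 4 dimensional spacetime therefore needs 5 flat dimensions. For such a slice we also remove the assumption of analyticity at nondegenerate points. Spherically symmetric examples are worked out explicitly.

## I. INTRODUCTION

Embedding diagrams make a curved hypersurface visible by replacing it with a surface in a fiducial flat space. We call the former the "physical surface" and the latter the "model surface". In the familiar diagrams the two have the same metric. Lu and Suen [1] proposed matching the extrinsic curvature $K_{ij}$ instead, and constructed such diagrams for three slicings of the Schwarzschild spacetime. From a count of free functions they concluded that one extra dimension is not enough in general. They left two questions open: when one extra dimension suffices, and how many a general surface needs.

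For the metric, the corresponding local number is $n(n+1)/2$. This is due to Janet and Cartan for analytic metrics [2]. Smooth metrics were studied by Bryant, Griffiths and Yang [3]; recent progress is described in [4].

Less is known for the second fundamental form. Cartan [5] showed that an analytic nondegenerate form in two variables is locally that of a surface in Euclidean 3-space, and Bryant [6] remarked on the lack of smooth results. Tensors induced by pairing two maps, as below, also occur in the embedding of statistical manifolds [7], where the constraints are different. We know of no earlier determination of the dimension needed for $K_{ij}$ when $n\ge3$.

In this paper we determine that dimension. The methods we adapt are Janet's induction on the number of variables and the hyperbolic Nash–Moser argument of [3]. We also answer the first question of [1] for spherically symmetric diagrams, at points where $K_{ij}$ is nondegenerate.

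## II. INTRINSIC VS. EXTRINSIC EMBEDDING DIMENSION

In [1], $K_{ij}$ is read from a diagram by comparing unit normals at neighboring points and projecting their difference onto the surface. With several extra dimensions, the normal to be used must be given as part of the diagram.

Let $K$ be a symmetric 2-tensor on an $n$-manifold, and put $k=-K$. An **$N$ dimensional diagram** for $K$ is an immersion $X$ into Minkowski space $\mathbb R^{1,N-1}$, together with a vector field $\nu$ along it, such that

$$\nu\cdot\nu=-1,\qquad \nu\cdot X_i=0,\qquad X_i\cdot\nu_j=k_{ij}. \tag{2.1}$$

Subscripts on maps denote partial derivatives. The model surface is automatically spacelike, and for $N=n+1$ this is the definition of [1].

One cannot usefully demand that the second fundamental forms along the other normals vanish. Where $K$ has rank at least 2, the Codazzi equation would then make $\nu$ parallel in the normal bundle and confine $X$ to an $(n+1)$-plane.

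Define

$$N_n=\left\lceil \frac{(n+1)(n+2)}4\right\rceil,\qquad \Gamma_{ij,l}=\tfrac12(\partial_ik_{jl}+\partial_jk_{il}-\partial_lk_{ij}).$$

Thus $N_n=3,5,8,11$ for $n=2,3,4,5$, against $3,6,10,15$ for the metric.

If $v$ lies in the kernel of $k$ at a point, then $\Gamma^v_{ij}=\Gamma_{ij,l}v^l$ is a tensor there. Let $s$ be the dimension of the space of such $v$ with $\Gamma^v=0$. If $k$ vanishes at the point and this dimension is zero, we set $s=1$ instead. In particular, $s=0$ wherever $\det K\neq0$.

**Theorem 1.** *Let $K$ be analytic.*

*(a) Near any given point, $K$ has an analytic $N$ dimensional diagram whenever*

$$2N\ge \tfrac12(n+1)(n+2)+s. \tag{2.2}$$

*(b) Whatever its rank, $K$ has an $N_n$ dimensional diagram near every point of an open dense set.*

**Theorem 2.** *For a residual set of smooth $K$ on a coordinate domain, no nonempty open subset has a smooth diagram with $N<N_n$. The same holds on a small ball for some nondegenerate polynomial $K$.*

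**Theorem 3.** *Let $K$ be smooth.*

*(a) If $n=2$ or $3$, then $K$ has a smooth $N_n$ dimensional diagram near every point where $\det K\ne0$.*

*(b) For every $n$ and every $K$, there is a smooth diagram on any closed coordinate ball when $N\ge(n^2+7n+8)/4$.*

We prove the lower bound first.

*Proof of Theorem 2.* We may assume $N\ge n+1$. Since $K_{ij}=\nu\cdot X_{ij}$, the $J$-jet of $K$ is a polynomial function of the $(J+2)$-jet of $X$ and the $J$-jet of $\nu$. The first two equations of (2.1) are $n+1$ independent conditions on $\nu$. The realizable $J$-jets of $K$ therefore form a semialgebraic set of dimension at most

$$N\binom{n+J+2}{n}+(N-n-1)\binom{n+J}{n}.$$

The space of all $J$-jets has dimension $\frac{n(n+1)}2\binom{n+J}n$. The inequality $N<N_n$ is equivalent to $2N-n-1<n(n+1)/2$. So for large $J$ the realizable set, and hence its closure, has codimension greater than $n$.

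By Thom's transversality theorem, the jet of a generic $K$ avoids this closure at every point. A nondegenerate polynomial whose jet avoids the closure at the origin also avoids it nearby. ∎

## III. CONSTRUCTION OF ANALYTIC MODEL SURFACES

We treat the surface and its normal as a single unknown $Z=(X,\nu)\in\mathbb R^{2N}$, with the nondegenerate product

$$\langle Z,Z'\rangle=X\cdot\nu'+X'\cdot\nu .$$

Differentiating $\nu\cdot X_i=0$ shows that $X_i\cdot\nu_j$ is symmetric. Hence (2.1) is equivalent to

$$\Phi(Z):=\big(\nu\cdot\nu,\ \nu\cdot X_i,\ \tfrac12\langle Z_i,Z_j\rangle\big)=(-1,0,k_{ij}). \tag{3.1}$$

We work near $x=0$ and write $O(p)$ for $O(|x|^p)$.

### A. Adding one variable

Put $t=x^n$, and let $a,b,c<n$. A solution of (3.1) satisfies

$$\begin{gathered}\nu\cdot\nu_t=0,\qquad \nu\cdot X_t=0,\qquad X_a\cdot\nu_t=\nu_a\cdot X_t=k_{at},\qquad X_t\cdot\nu_t=k_{tt},\\ \langle Z_{ab},Z_t\rangle=2\Gamma_{ab,t}.\end{gathered} \tag{3.2}$$

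The gradients of these constraints with respect to $Z_t$, taken with $\langle\,,\rangle$, are the $(n+1)(n+2)/2$ vectors

$$\mathcal L_n:\qquad (\nu,0),\ (0,\nu),\ (X_a,0),\ (0,\nu_a),\ Z_t,\ Z_{ab}\quad(a\le b).$$

**Lemma 1.** *Let $Z$ be an analytic solution on $t=0$ for the tensor $k_{ab}$. Suppose a vector $Z_t(0)$ satisfies (3.2) at the origin and makes $\mathcal L_n$ independent. Then $Z$ extends to an analytic solution of (3.1) with this value of $Z_t(0)$.*

*Proof.* Complete $\mathcal L_n$ at the origin to a basis by constant vectors $W$. Supplement (3.2) by equations $\langle Z_t,W\rangle=\varphi_W(x)$, where the $\varphi_W$ are any analytic functions with the right values at $0$. The implicit function theorem then determines an analytic $Z_t$ on $t=0$.

Differentiate all these equations in $t$. In the derivative of the last equation of (3.2), eliminate $\langle Z_{abt},Z_t\rangle$ by using $\frac12\langle Z_t,Z_t\rangle=k_{tt}$. That equation becomes

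$$\langle Z_{ab},Z_{tt}\rangle=\langle Z_{at},Z_{bt}\rangle+2\partial_t\Gamma_{ab,t}-\partial_a\partial_bk_{tt}. \tag{3.3}$$

The resulting system can be solved for $Z_{tt}$ as an analytic function of $x,Z,Z_a,Z_t,Z_{ab},Z_{at}$. The Cauchy–Kovalevskaya theorem gives a solution with our initial data.

The first line of (3.2) is preserved by construction. Since it includes $X_t\cdot\nu_t=k_{tt}$, Eq. (3.3) preserves the second line as well. Finally, (3.2) gives $\partial_t(\nu\cdot\nu)=0$ and

$$\partial_t(\nu\cdot X_a)=\nu_t\cdot X_a+\partial_a(\nu\cdot X_t)-\nu_a\cdot X_t=0,$$

$$\partial_t\langle Z_a,Z_b\rangle=2\partial_ak_{bt}+2\partial_bk_{at}-4\Gamma_{ab,t}=2\partial_tk_{ab}.$$

So the remaining equations of (3.1) propagate from $t=0$. ∎

### B. Prescribing the second derivatives

Call a 2-jet of $Z$ at the origin **admissible** if the $X_i$ are independent, (2.1) holds at $0$, and two further conditions are met. The first is that, for some totally symmetric $C_{ijl}$,

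$$\begin{gathered}\nu\cdot\nu_{ij}=-\nu_i\cdot\nu_j,\qquad \nu\cdot X_{ij}=-k_{ij},\\ X_{ij}\cdot\nu_l=\Gamma_{ij,l}+C_{ijl},\qquad \nu_{ij}\cdot X_l=\Gamma_{ij,l}-C_{ijl}.\end{gathered} \tag{3.4}$$

The second, a Gauss equation, is that

$$T_{ijlp}:=\langle Z_{ij},Z_{lp}\rangle+\partial_l\partial_pk_{ij}+\partial_i\partial_jk_{lp}\quad\text{is totally symmetric.} \tag{3.5}$$

**Lemma 2.** *An admissible 2-jet with $\mathcal L_n$ independent is the 2-jet of an analytic solution of (3.1).*

*Proof.* We first construct a polynomial $Z^0$ with this 2-jet that satisfies (3.1) up to $O(3)$. By (3.4), the quadratic Taylor polynomial satisfies

$$\nu\cdot\nu=-1+O(3),\qquad \nu\cdot X_i=O(2),\qquad X_i\cdot\nu_j=k_{ij}+O(2).$$

The last relation shows that the quadratic part of the 1-form $\nu\cdot dX$ is closed. It equals $d\varphi$ for a cubic $\varphi$, and adding $\varphi\,\nu(0)$ to $X$ removes it.

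By (3.5), the quadratic part of $\langle Z_i,Z_j\rangle-2k_{ij}$ is $\partial_iw_j+\partial_jw_i$, where

$$w_i=\big(\tfrac16T_{ijlp}-\tfrac12\partial_l\partial_pk_{ij}(0)\big)x^jx^lx^p .$$

We remove it by adding to $\nu$ a cubic $\eta$ with $X_i(0)\cdot\eta=-w_i$ and $\nu(0)\cdot\eta=0$. Neither correction disturbs the other equations below order 3. This gives $Z^0$.

Next we show by induction on $j$ that there is an analytic solution $Z$ on the coordinate subspace $\mathbb R^j$ such that $y=Z-Z^0$ obeys

$$y=O(3),\qquad \langle y,Z^0_l(0)\rangle=0\quad(l>j). \tag{3.6}$$

The case $j=0$ is trivial. For the step from $j-1$ to $j$, use Lemma 1 with $t=x^j$. Independence of $\mathcal L_n$ implies independence of $\mathcal L_j$ together with the vectors $Z^0_l(0)$, $l>j$. We include these vectors among the $W$ and take $\varphi_W=\langle Z^0_t,W\rangle$. This preserves the second condition in (3.6).

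On $t=0$, the field $Z_t^0$ satisfies the constraints (3.2) for $Z$ up to $O(2)$. The only term needing attention is

$$\langle y_{ab},Z^0_t\rangle=\langle y_{ab},Z^0_t-Z^0_t(0)\rangle=O(2),$$

where we used (3.6) at stage $j-1$. Hence $y_t=O(2)$ on $t=0$. At the origin, $Z_{tt}$ and $Z^0_{tt}$ then solve the same invertible linear system. So $y_{tt}(0)=0$, and $y=O(3)$ on $\mathbb R^j$. ∎

### C. Proof of Theorem 1

We shall construct an admissible 2-jet on the hyperplane $t=0$ and a vector $Z_t(0)$ satisfying (3.2), with $\mathcal L_n$ and $X_1,\dots,X_n$ independent. Lemma 2 in $n-1$ variables, followed by Lemma 1, then proves part (a). All quantities below are evaluated at the origin.

*Coordinates.* Let $\rho=\dim\ker k$. The forms $\Gamma^v$, $v\in\ker k$, contain a subspace of dimension $\rho-s\le n-1$. A nonzero quadratic form vanishes on at most two hyperplanes. The hyperplanes on which some nonzero member of this subspace vanishes thus form a semialgebraic family of dimension at most $n-2$.

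Choose $t=0$ outside this family, and not containing $\ker k$ if $\rho>0$. If $\rho=0$, choose it to be nondegenerate for $k$. By a linear change of coordinates we may then assume

$$k=\operatorname{diag}(\epsilon_1,\dots,\epsilon_n),\qquad \epsilon_i\in\{0,\pm1\},$$

with $\epsilon_n=0$ when $\rho>0$. Let $I=\{\mu<n:\epsilon_\mu=0\}$.

*First derivatives.* Fix a unit timelike $\nu$. Label an orthonormal basis of $\nu^\perp$ as

$$e_1,\dots,e_n,\qquad f_\mu\ (\mu\in I),\qquad h_1,\dots,h_L,$$

where $L=N-n-1-|I|$. To see that $L\ge0$, note that $\frac12(n+1)(n+2)\ge4n-2$. Thus (2.2) gives $N\ge2n-1$, and $N\ge2n$ if $s\ge1$. It also gives $N\ge n+1$.

Set $X_i=e_i$, $\nu_\mu=f_\mu$ for $\mu\in I$, and $\nu_i=\epsilon_ie_i$ otherwise. Then (2.1) holds at the origin, and so does the first line of (3.2).

*Second derivatives.* Let $S$ be the space of quadratic forms on the hyperplane, of dimension $D=n(n-1)/2$. Write $\Gamma^l=(\Gamma_{ab,l})\in S$. For a cubic form $C$ on the hyperplane, write $C^c=(C_{abc})$, $P^c=\Gamma^c+C^c$ and $Q^c=\Gamma^c-C^c$.

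The components of $X_{ab}$ and $\nu_{ab}$ along $\nu$ are fixed by (3.4). For their components in $\nu^\perp$ we take, suppressing the indices $ab$,

$$X'':\quad \sum_{c\notin I}\epsilon_cP^ce_c+\sum_{\mu\in I}(P^\mu f_\mu+U^\mu e_\mu)+Ue_n+\sum_\alpha A^\alpha h_\alpha,$$

$$\nu'':\quad \sum_cQ^ce_c+\sum_{\mu\in I}V^\mu f_\mu+(2\Gamma^n-\epsilon_nU)e_n+\sum_\alpha B^\alpha h_\alpha .$$

For arbitrary $U,U^\mu,V^\mu,A^\alpha,B^\alpha\in S$, these satisfy (3.4) on the hyperplane and the second line of (3.2).

Reducing the $Z_{ab}$ modulo the other members of $\mathcal L_n$ shows that $\mathcal L_n$ is independent exactly when

$$P^\mu,\ Q^\mu,\ \Gamma^n-\epsilon_nU,\ A^\alpha,\ B^\alpha\quad\text{span }S. \tag{3.7}$$

Write $A\circ B=A\otimes B+B\otimes A$. The Gauss equation (3.5) becomes

$$\sum_\mu(U^\mu\circ Q^\mu+V^\mu\circ P^\mu)+2U\circ\Gamma^n-\epsilon_nU\circ U+\sum_\alpha A^\alpha\circ B^\alpha\equiv G \tag{3.8}$$

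modulo totally symmetric tensors. Here $G\in\operatorname{Sym}^2S$ depends only on $k$ and $C$.

We solve (3.7) and (3.8) together by the following observation. (Signed sums of fourth powers are used for the ordinary Gauss equation in [4].) Let $F\subset S$ be a subspace. Squares of covectors span $S$, so some squares $\ell_\beta^2$ form a basis of $S/F$. For large $\lambda$, the image of

$$G+\lambda\sum_\beta\pm\,\ell_\beta^2\otimes\ell_\beta^2$$

in $\operatorname{Sym}^2(S/F)$ is nondegenerate, with the signature given by the chosen signs. The added term is totally symmetric. Hence, on $S/F$, we can replace $G$ by $\sum\pm\,y_\beta\otimes y_\beta$ for some basis $y_\beta$, with any signs we wish. Moreover,

$$y\otimes y-z\otimes z=\tfrac12(y+z)\circ(y-z).$$

Each pair $A^\alpha,B^\alpha$ can therefore supply one positive and one negative square, and it spans the same space as $y,z$. Either square can be omitted by setting $y$ or $z$ to zero.

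*The case $\rho=0$.* Take $C=0$ and $F=0$. After completing the square, $U$ supplies one further square, that of $\Gamma^n-\epsilon_nU$, with sign $-\epsilon_n$. So (3.7) and (3.8) can be solved if $D\le2L+1$. This is (2.2).

*The case $\rho>0$.* Now $\epsilon_n=0$, $|I|=\rho-1$ and $L=N-n-\rho$. Let $F$ be the span of the $P^\mu$, the $Q^\mu$ and $\Gamma^n$.

Take $C$ to be the sum of the cubes of $\rho-1$ generic covectors. The matrix of their components in the directions $\mu\in I$ is invertible, so the $C^\mu$ span the same space as their squares. The forms $\Gamma^\mu,\Gamma^n$ span at least $\rho-s$ dimensions. Therefore

$$\dim F\ge\min(D,\,2\rho-s-1).$$

By (2.2), $\dim(S/F)\le2L$. We can thus choose $A^\alpha,B^\alpha$ to span $S/F$ and to solve (3.8) on $S/F$. This gives (3.7). The remainder in (3.8) lies in the span of $F\circ S$, and is absorbed by $U^\mu,V^\mu,U$. These forms do not enter (3.7), since $\epsilon_n=0$. This proves (a).

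For (b), restrict to the open dense set where $\rho$ and $s$ are locally constant. If $K$ vanishes identically near a point, a plane is a diagram. Otherwise consider the rank $s$ distribution of vectors $v\in\ker k$ with $\Gamma^v=0$.

For a vector field $v$ in $\ker k$, the Lie derivative of $k$ along $v$ is $-2\Gamma^v$. The sections of our distribution are thus the fields in $\ker k$ that preserve $k$, and these are closed under brackets. By the Frobenius theorem, $k$ is locally the pullback of a tensor in $n-s$ variables, whose own invariant $s$ is zero.

Apply (a) to that tensor, and take the product of the model surface with $\mathbb R^s$. Since $N_j\ge N_{j-1}+1$, the dimension used is $N_{n-s}+s\le N_n$. ∎

## IV. SMOOTH MODEL SURFACES

We use Hamilton's form of the Nash–Moser theorem [8, Theorem III.1.1.3]: a smooth tame map between tame Fréchet spaces is locally surjective if its derivative has a smooth tame family of right inverses. Smooth functions on a closed ball form such a space.

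For a variation $\delta Z=(Y,\eta)$, put

$$q=\nu\cdot Y,\qquad u_i=\nu_i\cdot Y,\qquad v_i=X_i\cdot\eta,\qquad w_i=u_i+v_i .$$

At any $Z$, the linearized equation $D\Phi(Z)\delta Z=(f_0,f_i,f_{ij})$ reads

$$2\nu\cdot\eta=f_0,\qquad v_i-u_i+\partial_iq=f_i,\qquad \partial_{(i}w_{j)}-\langle Z_{ij},\delta Z\rangle=f_{ij}. \tag{4.1}$$

### A. The linearized system

Let $n=3$ and $N=5$. After a linear change of coordinates, and $X\to-X$ if necessary, we have

$$k(0)=k_0=\operatorname{diag}(\epsilon_1,\epsilon_2,\epsilon_3)=\operatorname{diag}(1,\sigma,1),\qquad\sigma=\pm1.$$

We first seek a solution for the constant tensor $k_0$ at which (4.1) is hyperbolic. In an orthonormal basis $\nu,e_1,e_2,e_3,h$, take $X_i=e_i$, $\nu_i=\epsilon_ie_i$ and

$$X_{ij}=(k_0)_{ij}\nu+\sum_l\epsilon_lC_{ijl}e_l+A_{ij}h,\qquad \nu_{ij}=\delta_{ij}\nu-\sum_lC_{ijl}e_l+B_{ij}h. \tag{4.2}$$

With $C^l=(C_{ijl})$, this jet is admissible when

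$$A\circ B-2\sum_l\epsilon_l\,C^l\otimes C^l\equiv k_0\circ\delta \tag{4.3}$$

modulo totally symmetric tensors.

For jets near (4.2), the quantities $q,u_i,v_i,\nu\cdot\eta$, $a=h\cdot\eta$ and $b=h\cdot Y$ determine $\delta Z$. The first two equations of (4.1) express $u_i,v_i,\nu\cdot\eta$ through $w_i$, $\partial_iq$ and $f$. At the jet (4.2), the third equation becomes

$$\partial_{(i}w_{j)}+\sum_l\epsilon_lC_{ijl}\,\partial_lq-aA_{ij}-bB_{ij}=\text{terms algebraic in }w,q,f. \tag{4.4}$$

At nearby jets it has the same form, with coefficients depending smoothly on the 2-jet of $Z$.

If $A$ and $B$ are independent, two of these six equations determine $a$ and $b$. The other four form a first order system for $(w_i,q)$. Up to a constant, its characteristic polynomial $\Delta(\xi)$ is the determinant of the six quadratic forms

$$\xi\,dx^1,\quad \xi\,dx^2,\quad \xi\,dx^3,\quad A,\quad B,\quad C(\xi):=\sum_l\epsilon_l\xi_lC^l .$$

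### B. A hyperbolic jet

Write quadratic forms as polynomials in $(x,y,z)$. Let the nonzero components of $C$, up to symmetry, be $C_{113}=2$, $C_{223}=\sigma$ and $C_{333}=3$. Then

$$C^1=4xz,\qquad C^2=2\sigma yz,\qquad C^3=2x^2+\sigma y^2+3z^2 .$$

Put

$$A_0=\gamma(x^2+\sigma y^2)+z^2,\qquad B_0=(y^2-x^2)\cos\theta+2xy\sin\theta,$$

$$A=A_0+cB_0,\qquad B=\frac2\gamma(A_0-cB_0).$$

We take $(\gamma,c)=(\frac15,\frac25)$ if $\sigma=1$, and $(\gamma,c)=(\frac43,\frac23)$ if $\sigma=-1$. In both cases $c^2=\sigma\gamma(1-\gamma)$, and $A$ is nondegenerate for small $\theta$.

The class of $Q\otimes Q$ modulo totally symmetric tensors is given by the $2\times2$ minors of $Q$, that is, by its adjugate matrix. We have

$$\frac2\gamma\big(\operatorname{adj}A_0-c^2\operatorname{adj}B_0\big)=\operatorname{diag}(2\sigma,2,2\sigma)=\sum_l\epsilon_l\operatorname{adj}C^l .$$

Hence the left side of (4.3) is congruent to zero. We restore the right side below.

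To compute $\Delta$, substitute $z=-(\xi_1x+\xi_2y)/\xi_3$ in $B_0$, $\xi_3^2A_0$ and $\xi_3C(\xi)$. Up to a nonzero constant,

$$\Delta=-\det\begin{pmatrix}-\cos\theta&\cos\theta&\sin\theta\\ \xi_1^2+\gamma\xi_3^2&\xi_2^2+\sigma\gamma\xi_3^2&\xi_1\xi_2\\ 2\xi_3^2-\xi_1^2&\xi_2^2+\sigma\xi_3^2&0\end{pmatrix}=\Delta_0\cos\theta-\Pi\sin\theta,$$

where, with $e=2+\sigma$,

$$\Delta_0=\xi_1\xi_2(\xi_1^2-\xi_2^2-e\xi_3^2),$$

$$\Pi=(\xi_1^2+\gamma\xi_3^2)(\xi_2^2+\sigma\xi_3^2)+(\xi_2^2+\sigma\gamma\xi_3^2)(\xi_1^2-2\xi_3^2).$$

**Lemma 3.** *Let $\vartheta=(2,1,0)$, and let $\theta\neq0$ be small and have the sign of $\sigma$. Then $\Delta(\vartheta)\ne0$, and $\tau\mapsto\Delta(\xi+\tau\vartheta)$ has four distinct real roots for every real $\xi$ not parallel to $\vartheta$.*

*Proof.* We have $\Delta_0(\vartheta)=6$. It suffices to let $\xi$ range over a circle in a plane complementary to $\vartheta$.

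The quadratic factor of $\Delta_0$ is Lorentzian, and $\vartheta$ is timelike for it. So all four roots are real at $\theta=0$. They are simple unless the line $\xi+\tau\vartheta$ passes through a common zero of two factors. Up to scale, these zeros are $\zeta_0=(0,0,1)$ and $\zeta_\pm=(\sqrt e,0,\pm1)$. There

$$\Delta_0(\zeta_0+\tau\vartheta)=-2e\tau^2+O(\tau^3),\qquad \Delta(\zeta_0)=\gamma|\sin\theta|>0,$$

$$\Delta_0(\zeta_\pm+\tau\vartheta)=4e\tau^2+O(\tau^3),\qquad \Delta(\zeta_\pm)=-(e+\gamma+\sigma\gamma)|\sin\theta|<0 .$$

Fix a short $\tau$ interval around such a double root. For nearby lines and small $\theta$, the sign of $\Delta$ at both ends is that of the coefficient of $\tau^2$ above. Inside the interval $\Delta_0$ still has a real zero, at which $\Delta=-\Pi\sin\theta$ has the opposite sign. So $\Delta$ has two distinct roots in the interval.

The simple roots persist, and compactness of the circle makes the choice of $\theta$ uniform. ∎

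In three dimensions, $B'\mapsto A\circ B'$ is an isomorphism from quadratic forms onto the classes occurring in (4.3) when $A$ is nondegenerate. This is the familiar fact that a three dimensional curvature tensor is determined by its Schouten tensor, with $A$ as the metric.

Choose $B'$ with $A\circ B'\equiv k_0\circ\delta$. The triple

$$(\lambda A,\ \lambda B+\lambda^{-1}B',\ \lambda C)$$

satisfies (4.3) exactly. For large $\lambda$ it retains the conclusion of Lemma 3, because strict hyperbolicity is an open condition. We rename this triple $(A,B,C)$.

Use linear coordinates in which the last coordinate $t$ has $dt=\vartheta$. To check that $\mathcal L_3$ is independent, suppose $\delta Z$ is orthogonal to its ten vectors. Then $q=\nu\cdot\eta=0$, $w=0$, and $v-u=\beta\vartheta$ for some number $\beta$. Also $\beta C(\vartheta)+aA+bB$ vanishes on $\ker\vartheta$. Since $\Delta(\vartheta)\neq0$, we get $\beta=a=b=0$, so $\delta Z=0$.

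Lemma 2 now gives an analytic solution $Z^*$ for $k_0$, at which the reduced system is strictly hyperbolic near the origin.

For $n=2$ and $N=3$ the construction is the same, without $h$, $A$ and $B$. With $k_0=\operatorname{diag}(1,\sigma)$, Eq. (4.3) reads

$$1+\sigma+2(\det C^1+\sigma\det C^2)=0.$$

For $\sigma=1$, take $C_{111}=-C_{122}=2^{-1/2}$, which gives $\Delta\propto\xi_1(3\xi_2^2-\xi_1^2)$. For $\sigma=-1$, take $C_{111}=C_{222}=1$, which gives $\Delta\propto\xi_1\xi_2(\xi_2-\xi_1)$. The unlisted independent components are zero. Both cubics are strictly hyperbolic in every noncharacteristic direction.

### C. Proof of Theorem 3

Take small concentric closed balls $\Omega\Subset\Omega'$ about the origin. We regard $\Phi$ as a map from functions on $\Omega'$ near $Z^*$ to functions on $\Omega$. The reduced system for $\Psi=(w_i,q)$ has the form

$$\partial_t\Psi+M^a\partial_a\Psi+M^0\Psi=E. \tag{4.5}$$

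The matrices $M$ are smooth functions of the 2-jet of $Z$. The source $E$ is linear in $f$, with coefficients of the same kind.

Extend $f$ to $\Omega'$ by a fixed Seeley extension operator. Choose a cutoff supported inside $\Omega'$ and equal to 1 on $\Omega$. Use it to cut off $E$ and $M^0$, and to interpolate $M^a$ to its constant value for $Z^*$ at the origin. If $\Omega'$ is small, this gives a strictly hyperbolic system on $[-1,1]\times\mathbb T^{n-1}$.

Such a system has a unique smooth solution for smooth Cauchy data. It obeys the $L^2$ energy estimate, with a constant that is uniform under small changes of the coefficients in a fixed $C^p$ norm [9]. We solve with zero data at $t=-1$.

For a spatial derivative of order $j$, the Moser commutator inequality gives

$$\|[\partial^j,M^a\partial_a+M^0]\Psi\|_{L^2}\le c_j\big(\|M\|_{C^1}\|\Psi\|_{H^j}+\|M\|_{C^j}\|\Psi\|_{C^1}\big).$$

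Since $H^3\subset C^1$ on $\mathbb T^{n-1}$, Gronwall's inequality applies first for $j=3$ and then for all larger $j$. It yields

$$\sup_t\|\Psi\|_{H^j}\le c_j'\Big(\sup_t\|E\|_{H^j}+\|M\|_{C^j}\sup_t\|E\|_{H^3}\Big).$$

Time derivatives are estimated from (4.5), and nonzero Cauchy data can be absorbed into the source. The inverse of the Cauchy problem is therefore tame, and hence smooth tame [8, Theorem II.3.1.1].

Reconstructing $\delta Z$ from $\Psi$ and $f$ is a differential operation. We thus obtain a smooth tame family of right inverses of $D\Phi$, and $\Phi$ is locally surjective at $Z^*$.

As $\varepsilon\to0$, the functions $k_{ij}(\varepsilon x)$ tend to $k_0$ in $C^\infty(\Omega)$. For small $\varepsilon$ they are therefore realized by a diagram $(X,\nu)$ near $Z^*$. The pair

$$\big(\varepsilon^2X(x/\varepsilon),\ \nu(x/\varepsilon)\big)$$

realizes $k$ on $\varepsilon\Omega$. This proves (a).

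For (b), apply the construction of Sec. III C to the zero tensor in $n+1$ variables. Here $s=n+1$, and (2.2) becomes $N\ge(n^2+7n+8)/4$. Restricting to $x^{n+1}=0$ gives a diagram for $K=0$ on a small ball, with

$$(\nu,0),\ (0,\nu),\ (X_i,0),\ (0,\nu_i),\ Z_{ij}\quad(i\le j\le n)$$

independent. Near this diagram, (4.1) can be solved algebraically, as in Nash's treatment of free maps [10]. We impose

$$\nu\cdot\eta=\tfrac12f_0,\qquad q=0,\qquad v_i=-u_i=\tfrac12f_i,\qquad\langle Z_{ij},\delta Z\rangle=-f_{ij}.$$

So $\varepsilon k$ is realized on the ball for small $\varepsilon$, and replacing $X$ by $X/\varepsilon$ realizes $k$. Any closed coordinate ball can be mapped onto this one by an affine change of coordinates. ∎

## V. EXAMPLES OF DIAGRAMS IN FOUR, FIVE AND SIX DIMENSIONS

We begin with a spherically symmetric slice, for which

$$k=\mathcal A(r)\,dr^2+\mathcal B(r)\,d\Omega^2 .$$

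A spherically symmetric diagram in four dimensions has the form $X=(T,R\,\omega)$, $\nu=(\sqrt{1+u^2},u\,\omega)$, where $\omega\in S^2$ and $T,R,u$ depend on $r$. Equations (2.1) become

$$Ru=\mathcal B,\qquad R'u'=\mathcal A(1+u^2),\qquad T'=\frac{R'u}{\sqrt{1+u^2}}.$$

Suppose $\mathcal{AB}\ne0$. The numbers $Ru'$ and $R'u$ have sum $\mathcal B'$ and product $\mathcal{AB}(1+u^2)$, so

$$\frac{u'}{u}=\frac{\mathcal B'\pm\sqrt{\mathcal B'^2-4\mathcal{AB}(1+u^2)}}{2\mathcal B}. \tag{5.1}$$

It follows that *a symmetric four dimensional diagram exists near a given radius if and only if*

$$\mathcal B'^2>4\mathcal{AB} \tag{5.2}$$

*there.* Necessity follows because $u\ne0$. For sufficiency, solve (5.1) from a small nonzero value of $u$, and put $R=\mathcal B/u$. Then $R'\neq0$, because $\mathcal A\ne0$.

This criterion can fail in vacuum. The umbilic slices of the Schwarzschild spacetime have

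$$g=\frac{dr^2}{1-2m/r+\kappa^2r^2}+r^2d\Omega^2,\qquad k=\kappa g,$$

with $\kappa\neq0$ constant. For them (5.2) holds only where $\kappa^2r^3>2m$.

Next we consider the spatially flat slicing, which was integrated numerically in [1]. Here $\mathcal B=\sqrt{2mr}$ and $\mathcal A=-\mathcal B/(2r^2)$. With $w=\sqrt{9+8u^2}$, the branch used in [1] is $ru'/u=(1-w)/4$. It integrates to

$$r=r_0\frac{\sqrt{(w-1)(w+3)}}{w-3},\qquad R^2=\frac{16mr}{w^2-9},\qquad 3<w<\infty .$$

The diagram ends in a conical point at $r=r_0$. The boundary condition $R/r\to1$ at infinity gives

$$r_0=\frac{4m}{3\sqrt3}\approx0.77\,m .$$

This differs from the numerical value of about $0.2m$ quoted in [1]. We note that $r_0$ scales as the inverse square of the asymptotic value of $R/r$.

One more dimension removes both the obstruction (5.2) and the inner cutoff. For arbitrary smooth $\mathcal A,\mathcal B$ on an interval, define $\psi$ by $\psi'=\mathcal A/\sqrt{1+\mathcal B^2}$, and set

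$$X=\Big(\int\sinh\psi\,dr,\ \ \omega,\ \int\cosh\psi\,dr\Big),$$

$$\nu=\Big(\sqrt{1+\mathcal B^2}\cosh\psi,\ \ \mathcal B\,\omega,\ \sqrt{1+\mathcal B^2}\sinh\psi\Big).$$

Then $\nu$ is a unit timelike normal, $X_r\cdot\nu_r=\sqrt{1+\mathcal B^2}\,\psi'=\mathcal A$, and the angular part of $dX\cdot d\nu$ is $\mathcal B\,d\Omega^2$. The last coordinate of $X$ increases with $r$, so this is a global embedded diagram in five dimensions. For the spatially flat and the infalling slicings of [1], it covers all $r>0$.

Finally, the exceptional set in Theorem 1(b) cannot be omitted. Consider

$$K=2x^3\,dx^1dx^2-2x^1\,dx^2dx^3 ,$$

and suppose it had a five dimensional diagram near the origin. Since $K(0)=0$, each $\nu_j(0)$ would be orthogonal to $\nu$ and to all $X_i$. So $\nu_j(0)=\beta_jh$ for a single vector $h$. Differentiating $K_{ij}=\nu\cdot X_{ij}$ gives, at the origin,

$$\mathcal C_i{}^p:=\epsilon^{plj}\partial_lK_{ij}=\epsilon^{plj}\beta_l\,(h\cdot X_{ij}).$$

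Either $\beta=0$ and $\mathcal C=0$, or $\beta\neq0$ and $\mathcal C_i{}^p\beta_p=0$. In both cases $\det\mathcal C=0$. But for our tensor $\mathcal C=\operatorname{diag}(-1,2,-1)$, a contradiction.

The three forms $\Gamma^l$ are independent here, so $s=1$ and Theorem 1(a) provides a diagram with $N=6$. This tensor needs exactly six dimensions at the origin.

## VI. SUMMARY AND DISCUSSIONS

We have shown that the local embedding dimension for a general analytic extrinsic curvature is $\lceil(n+1)(n+2)/4\rceil$. For large $n$ this is about half the dimension needed for the metric, because each added dimension supplies two free functions: one for the surface and one for its normal.

For slices of a 4 dimensional spacetime the answer is five, and it holds for smooth slices wherever $\det K\ne0$. Every analytic slice, such as a Boyer–Lindquist slice of the Kerr spacetime, has five dimensional diagrams near every point of an open dense set.

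Some questions remain. For smooth $K$ with $n\ge4$, or with $\det K=0$, Theorems 2 and 3(b) fix the general dimension only as $n^2/4+O(n)$. We have not determined the best dimension at every degenerate point; for analytic 3 dimensional slices the worst case is 6 or 7. Apart from the symmetric examples, our constructions are confined to coordinate neighborhoods. Finally, Theorem 2 shows that four dimensional diagrams of 3 dimensional slices are exceptional, but we have given an explicit test for them only in spherical symmetry.
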